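\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Poly}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zm}{\mathbb Z_{\max}}
\newcommand{\fonc}[1]{\llbracket #1\rrbracket}
\newcommand{\Pos}[2]{\texttt{Pos}^{#1}_{#2}}
\newcommand{\JSR}[2]{\texttt{JSR}^{#1}_{#2}}
\newcommand{\UR}[2]{\texttt{UR}^{#1}_{#2}}
\newcommand{\eps}{\varepsilon}

\title{Comparison of max-plus automata is undecidable\\ for two letters and five states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Daviaud, Guillon and Merlet proved that no algorithm decides whether a max-plus automaton with $6$ letters and $553$ states computes a nonnegative function. We prove the same for $2$ letters and $5$ states. The size of the alphabet is optimal. Since the problem is decidable for two states, only three and four states remain unsettled over a binary alphabet. We deduce that the joint spectral radius is uncomputable for three tropical matrices of dimension $5$ and for two of dimension $10$. The proof stores a whole program in one integer, and makes the automaton evaluate a sequence of digits in the two bases $K$ and $-K^6$.
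\end{abstract}

\section{Introduction}

A max-plus automaton is a finite automaton with integer weights on its transitions. It maps a word to the largest weight of an accepting run on that word. An automaton with $k$ letters and $d$ states is given by $k$ matrices of dimension $d$ over the tropical semiring $\Zm=(\Z\cup\{-\infty\},\max,+)$. We ask how small $k$ and $d$ can be, simultaneously, in undecidable problems about these objects.

\paragraph*{Comparison of max-plus automata}
Krob~\cite{Krob} showed, by reduction from Hilbert's tenth problem, that one cannot decide whether one max-plus automaton dominates another. This holds already for \emph{positivity}, where the smaller function is the constant $0$. Colcombet~\cite{Colcombet} and Almagor, Boker and Kupferman~\cite{ABK} gave proofs based on counter machines.

\paragraph*{Restriction on the parameters}
Gaubert and Katz~\cite{GK} observed that the number of states can be fixed. Daviaud, Guillon and Merlet~\cite{DGM} obtained undecidability for $6$ letters and $553$ states, which to our knowledge is the best published bound. Their statement for two letters does not bound the number of states. In the other direction, Oka~\cite{Oka} recently proved that comparison is decidable when the larger function is given by a two-state automaton.

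We prove that positivity is undecidable for $2$ letters and $5$ states (Theorem~\ref{t:main}). We keep the model of~\cite{DGM}, which allows no initial or final weights.

The automaton of~\cite{DGM} contains the control graph of a universal machine. With two letters and five states, the program has to be stored in the weights instead. Storing a program in one large constant is familiar from universal Diophantine equations~\cite{Jones} and binary tag systems~\cite{Neary}. Our automaton checks local conditions on a binary sequence, and also relates position $t$ to position $6t$. That such a dilation causes undecidability is a classical fact in monadic logic~\cite{ER}.

\paragraph*{Joint spectral radius and ultimate rank}
In~\cite{DGM}, the joint spectral radius is proved uncomputable for $7$ matrices of dimension $554$, and the ultimate rank for $7$ matrices of dimension $1109$. The joint spectral radius of two matrices is left there as an open question. We obtain dimensions $5$ and $11$ for three matrices, and dimensions $10$ and $21$ for two (Theorems~\ref{t:jsr} and~\ref{t:ur}).

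\paragraph*{Organisation of the paper}
Section~\ref{s:def} fixes notation. Section~\ref{s:comp} states the main theorem and treats automata whose states are all initial and final. Section~\ref{s:jsr} draws the consequences for matrices. Section~\ref{s:proof} proves the main theorem.

\section{Definitions and first properties}\label{s:def}

\subsection{Tropical matrices}

Matrix products are tropical: $(MM')_{ij}=\max_k(M_{ik}+M'_{kj})$. We write $\|M\|$ for the largest entry of $M$. The \emph{spectral radius} $\rho(M)=\lim_n\|M^n\|/n$ is the largest mean weight of a cycle of $M$. As in~\cite{DGM}, the \emph{joint spectral radius} of a finite set $\Gamma$ is the lower one:
\[
\rho(\Gamma)=\inf\{\|M_1\cdots M_n\|/n \mid n\ge1,\ M_1,\dots,M_n\in\Gamma\}.
\]

\begin{lemma}[{\cite[Lemma 3]{DGM}}]\label{l:rho}
The following are equivalent: $\rho(\Gamma)\ge0$; every product $M$ of matrices of $\Gamma$ has $\|M\|\ge0$; every such product has $\rho(M)\ge0$.
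\end{lemma}

We also use the standard closure operator of a system of difference constraints.

\begin{lemma}\label{l:closure}
Let $\Poly\subseteq\Q^d$ be nonempty and defined by finitely many inequalities $x_i\le x_j+c$ with $c\in\Q$. One can compute a matrix over $\Q\cup\{-\infty\}$ whose action $\pi$ on row vectors has the following properties: $\pi(v)\ge v$; $\pi(v)$ satisfies the inequalities; and $\pi(v)\le x$ whenever $v\le x\in\Poly$.
\end{lemma}
\begin{proof}
Put $d_{ij}=\sup_{x\in\Poly}(x_i-x_j)$ and $\pi(v)_j=\max_i(v_i-d_{ij})$. The three properties follow respectively from $d_{ii}=0$, from $d_{ik}\le d_{ij}+d_{jk}$, and from the definition of $d_{ij}$.
\end{proof}

\subsection{Max-plus automata}

A \emph{max-plus automaton} $\A$ with $d$ states consists of a morphism $\mu$ from words to $d\times d$ matrices over $\Zm$, a row vector $I$ and a column vector $F$. Both vectors have entries in $\{0,-\infty\}$, and their zero entries mark the initial and the final states. The automaton computes $\fonc\A(w)=I\mu(w)F$ on nonempty words $w$.

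\section{Undecidability of comparison over two letters}\label{s:comp}

\subsection{Restriction on the parameters}

Let $\Pos kd$ be the problem: \emph{given a max-plus automaton $\A$ with $k$ letters and $d$ states, decide whether $\fonc\A(w)\ge0$ for all nonempty $w$.} Theorem~1 of~\cite{DGM} shows that $\Pos6{553}$ is undecidable.

\begin{theorem}\label{t:main}
Problem $\Pos25$ is undecidable. It remains so for automata such that $IF=0$ and $\|\mu(w)\|\ge0$ for every word $w$.
\end{theorem}

The proof is given in Section~\ref{s:proof}. Since $\fonc\A\ge0$ is equivalent to $\fonc\A=\max(\fonc\A,0)$, equivalence is undecidable for two letters and at most six states.

Two letters are necessary. Over one letter, the pairs (length, weight) of accepting runs form an effectively semilinear set, so positivity is a Presburger sentence. Unbounded weights are necessary too, as otherwise there are finitely many instances.

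\subsection{Restriction on initial and final states}

\begin{theorem}\label{t:if}
Problems $\Pos35$ and $\Pos2{10}$ are undecidable for automata in which every state is initial and final.
\end{theorem}
\begin{proof}
By Lemma~\ref{l:rho}, positivity of such an automaton means that its set of matrices has nonnegative joint spectral radius. Take $\A$ over $\{a,b\}$ as in Theorem~\ref{t:main}. Following~\cite[Lemma 1]{DGM}, we add a restart letter: let $\Gamma=\{\mu(a),\mu(b),FI\}$.

Products without $FI$ have a nonnegative entry. Any other product is, up to a cyclic shift, $FI\mu(w_1)\cdots FI\mu(w_r)$. Its spectral radius is $\sum_iI\mu(w_i)F$, where an empty $w_i$ contributes $IF=0$. Hence $\rho(\Gamma)\ge0$ if and only if $\fonc\A\ge0$.

For two letters, we use a block encoding of a prefix code:
\[
M_0=\begin{pmatrix}\mu(a)&-\infty\\ \mu(b)&-\infty\end{pmatrix},\qquad
M_1=\begin{pmatrix}-\infty&\mathrm{Id}\\ FI&-\infty\end{pmatrix}.
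\]
Every product of these has a block which is a possibly empty product of matrices of $\Gamma$. So $\fonc\A\ge0$ implies $\rho(\{M_0,M_1\})\ge0$. Conversely, let $\fonc\A(w)<0$. In the product $FI\mu(w)$, replace $FI$, $\mu(a)$, $\mu(b)$ by $M_1M_1$, $M_0$, $M_1M_0$. The result has upper left block $FI\mu(w)$, and its second block column is $-\infty$. Its spectral radius is therefore $\fonc\A(w)<0$.
\end{proof}

\section{Uncomputability of the joint spectral radius of two matrices}\label{s:jsr}

\subsection{Joint spectral radius}

Let $\JSR kd$ be the problem of deciding whether $\rho(\Gamma)\ge0$, for a set $\Gamma$ of $k$ matrices of dimension $d$ over $\Zm$. Lemma~\ref{l:rho} and Theorem~\ref{t:if} give the following.

\begin{theorem}\label{t:jsr}
Problems $\JSR35$ and $\JSR2{10}$ are undecidable.
\end{theorem}

\subsection{Ultimate rank}

The critical graph of a matrix is the union of its cycles of largest mean weight. The \emph{ultimate rank} of the matrix is the sum, over the strongly connected components of this graph, of the greatest common divisor of their cycle lengths. The ultimate rank of $\Gamma$ is the least ultimate rank of a product. Let $\UR kd$ be the problem of deciding whether it equals $1$.

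\begin{theorem}\label{t:ur}
Problems $\UR3{11}$ and $\UR2{21}$ are undecidable.
\end{theorem}
\begin{proof}
We apply the reduction of~\cite[Theorem 4]{DGM} to Theorem~\ref{t:jsr}. The map $M\mapsto\operatorname{diag}(M,M,0)$ respects products. The image of $M$ has ultimate rank $1$ if $\rho(M)<0$, and at least $2$ otherwise.
\end{proof}

\section{Encoding of queue machines into five states}\label{s:proof}

We first describe a computation by a set of integers that obeys local rules and rules linking $t$ to $6t$ (Section~\ref{s:chain}). One sliding linear form checks all the local rules (Section~\ref{s:filter}). An equation in the bases $K$ and $-K^6$, with bounded digits, then enforces both kinds of rules (Section~\ref{s:bases}). Finally, two matrices of dimension $5$ test this equation (Sections~\ref{s:traj} and~\ref{s:aut}).

\subsection{Queue machines and chains}\label{s:chain}

A \emph{queue machine} $\M$ has finitely many states, including $q_{init}\ne q_{halt}$, a finite alphabet and an initial queue $w_0$. In a state $q\ne q_{halt}$, it removes the first letter $x$ of the queue. Given $\delta(q,x)=(q',w)$ with $|w|\in\{1,2\}$, it appends $w$ and enters $q'$. These are the clockwise Turing machines of~\cite{NW}. They simulate Turing machines, so it is undecidable whether $\M$ reaches $q_{halt}$. We may assume that $|w_0|\ge2$, and that the first letter $\rhd$ of $w_0$ occurs nowhere else in $w_0$ and is never appended.

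A \emph{control} consists of a state, a flag, and a word of length at most $|w_0|$ called the buffer. The initial control has state $q_{init}$, flag unset and buffer $w_0$. A \emph{symbol} consists of a control and an \emph{output}, which is a letter or one of two blanks. Number the symbols $1,\dots,m-1$, so that $1$ and $2$ are the two blanks with the initial control.

A \emph{cell} consists of a symbol and, optionally, a \emph{reading}, which is a tuple of symbols $(s_0,\dots,s_5)$. It is \emph{halting} if its state is $q_{halt}$. The \emph{idle} cell has symbol $1$ and no reading. The \emph{successors} of a non-halting cell are the cells obtained from its control in three steps.
\begin{enumerate}
\item If the flag is unset, either take no reading, or set the flag and take a reading whose outputs are $\rhd$ and five blanks, in any order. If the flag was already set, take a reading with at most one letter among its outputs.
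\item If the reading contains a letter $x$, the buffer must be empty. Replace the state $q$ and the buffer by $\delta(q,x)$.
\item Output a blank, or remove the first letter of the buffer and output it.
\end{enumerate}
A \emph{chain} is a sequence of cells indexed by an interval of $\Z$ bounded above, in which the top cell is idle and cell $i-1$ is a successor of cell $i$. Thus time runs downwards. A chain is \emph{halting} if it has a lowest cell and this cell is halting.

Put $L=72m$. The \emph{code} $C\subseteq\Z$ of a chain is defined as follows. A cell of index $i$ and symbol $s$ contributes
\[
Li+\{12,\ 18,\ 72s+12\}.
\]
If it has a reading $(s_0,\dots,s_5)$, it also contributes
\[
Li+12mj+\{2,\ 3,\ 4,\ 12s_j+2,\ 12s_j+3\}\qquad(0\le j\le5).
\]
The contribution lies in $[Li+2,Li+L-9]$ and determines the cell. A \emph{mark} is an integer $t$ with $t,t+1\in C$. Reduction modulo $12$ and $72$ shows two facts:
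\begin{itemize}
\item the only pairs of elements of $C$ at distance $6$ are the pairs $Li+\{12,18\}$;
\item the marks are the integers $Li+12mj+\{2,3,12s_j+2\}$, and multiplication by $6$ sends them to $L(6i+j)+\{12,18,72s_j+12\}$.
\end{itemize}

\begin{lemma}\label{l:chain}
\begin{enumerate}
\item[(i)] If $\M$ halts, there is a halting chain with indices at least $10$ whose code contains $6t$ for every mark $t$.
\item[(ii)] Let $C$ be the code of a halting chain. Suppose that, for some integer $\sigma$, every mark $t$ satisfies $6t+\sigma\in C$ and $6t+\sigma\ge t+L$. Then $\M$ halts.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $x_1,x_2,\dots$ be the finitely many letters that enter the queue, in order. Choose rationals $1=p_1>p_2>\dots>0$ as follows. The letters of $w_0$ get values in $(1/6,1]$. The letters appended when $x_k$ is removed get values in $(p_{k+1}/6,p_k/6)$. Here $p_{k+1}$ is already defined, because the queue always has at least two letters. Rescale so that all $p_k/6$ are integers at least $10$.

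Start the chain at index $p_1+6$. Output $x_k$ in cell $p_k$, and blanks elsewhere. From index $p_1/6$ downwards, let the reading of cell $i$ list the symbols of cells $6i,\dots,6i+5$. Then $x_k$ is read in cell $p_k/6$, with an empty buffer, and the chain follows $\M$ until it halts. The second fact above gives the condition on marks.

(ii) Some cell has a reading. By the two facts, $\sigma=L\sigma'$ for an integer $\sigma'$, and any reading in a cell $i$ lists the symbols of the cells $6i+\sigma',\dots,6i+\sigma'+5$. These lie above cell $i$. Successive readings thus scan the chain downwards without gaps, starting at the group that contains the first letter output, $\rhd$. By induction, the letters output and not yet read, followed by the buffer, form the queue of $\M$, and the state is that of $\M$. Hence $\M$ halts.
\end{proof}

\subsection{Checking a chain with one linear form}\label{s:filter}

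Let $g$ be a large integer, to be fixed in Lemma~\ref{l:filter}, and put $h=3g$ and $H=6hL$. Given an \emph{origin} $o\in\Z$, the \emph{pattern} of a chain with code $C$ is the union of the \emph{clusters}
\[
o+6ht+\{0,3,6,9,12,15\}\qquad(t\in C).
\]
Cell $i$ has \emph{base} $p=o+Hi$, and its clusters lie in its \emph{zone} $(p+g,p+g+H]$. We identify a set $\zeta\subseteq\Z$ with its indicator sequence. For a finitely supported $f:\Z\to\Q$, put
\[
\varphi_\zeta(i)=\sum_jf(j)\zeta_{i+j},\qquad S(j)=\sum_{j'\ge j}f(j').
\]

\begin{lemma}\label{l:filter}
From $\M$ one can compute positive integers $g,\Delta,\lambda,\Theta,j_*$, a rational $\eps>0$ and a function $f$ supported in $[0,\Delta]$, with $3H<\Delta<3H+g$ and $h<j_*<h+g$, such that the following hold for every origin $o$.
\begin{enumerate}
\item[(a)] We have $f(0)=1$ and $\sum_jf(j)=0$. The numbers $\lambda f(j)$ are integers, and are odd exactly for $j\in\{\Delta-1,\Delta\}$.
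\item[(b)] We have $|S(j)|\le\Theta$ for $j\notin(h,h+g)$, and $S(j)\le-72L\Theta$ for $|j-j_*|\le1$.
\item[(c)] Let $\zeta$ be the pattern of a chain that is halting or has no lowest cell. Then $\varphi_\zeta(i)=1+\eps/2$ if $i=o+6ht-j_*$ for a mark $t$, and $\varphi_\zeta(i)\le1$ otherwise.
\item[(d)] Let a chain have a non-halting lowest cell, with base $p$, and let $\zeta\subseteq\Z$ agree with its pattern on $(p+g,\infty)$. Suppose that $\varphi_\zeta(i)<1+\eps$ for all $i\ge p-2H$. Then the chain can be extended by one cell so that $\zeta$ agrees with the new pattern on $(p-H+g,\infty)$.
\item[(e)] If $\zeta$ is the pattern of a chain and $i\in\zeta$, then $\varphi_\zeta(i)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call an integer \emph{near} if it is within $16$ of $o+h\Z$, and \emph{far} otherwise. Measured from the lower base, the near positions of two consecutive zones form the set
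\[
\Pi_0=\{kh+r\mid 1\le k\le12L,\ |r|\le16\}.
\]
Call $\Pi\subseteq\Pi_0$ \emph{forbidden} if its upper zone holds the pattern of a non-halting cell, and its lower zone does not hold the pattern of a successor of that cell. Neither $|\Pi_0|$ nor the number of forbidden sets depends on $g$.

Put $\eps=1/(3H)$. The function $f$ is a sum of components. The first one, the \emph{guard}, equals $1$ at $0$ and at $g$, and equals $\eps$ at every $j\in[0,3H]$ with $j\bmod h\in[g+16,h-16]$. Every other component has its own \emph{shift} $s$, a multiple of $80$ in $[80,g-80]$. In order of increasing shifts, these components are:
\begin{enumerate}
\item for each forbidden $\Pi$, the value $(1+\eps)/|\Pi|$ on $s+\Pi$ and the value $-(1+\eps)$ on $s+(\Pi_0\setminus\Pi)$;
\item $(72L+1)\Theta$ components, each with the single value $1$ at $h+s$;
\item the value $(1+\eps/2)/12$ on $j_*+\{0,6h\}+\{0,3,\dots,15\}$, where $j_*=h+s$;
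\item a single value at $h+s$, chosen so that $\sum_j f(j)=0$;
\item the values $1/\lambda$ at $\Delta=3H+s$ and $-1/\lambda$ at $\Delta-1$.
\end{enumerate}
Here $\Theta$ bounds the sum of the absolute values in the guard and in items 1, 3 and~5. It can be chosen independently of $g$ and $\lambda$. We then take $g$ large enough to hold all the shifts, and $\lambda$ so that all values outside item~5 become even integers after multiplication by $\lambda$. This gives~(a). The value in item~4 is negative. Items 2 and~4 lie in $(h,h+g)$, on opposite sides of $j_*$, which gives~(b).

We use a separation property. A component of shift $s$ is supported on integers $j\ge h$ that are within $16$ of $s$ modulo $h$. If $\zeta$ has no far element in $[i+h,\infty)$, this component contributes to $\varphi_\zeta(i)$ only when $o-i$ is within $32$ of $s$ modulo $h$. If $\zeta$ has no far element in $[i,\infty)$, the guard contributes only when $o-i$ is within $16$ of $[g,h]$ modulo $h$. In the latter situation, at most one component contributes.

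(c) and (e). The elements of a pattern are congruent modulo $h$ to elements of $[o,o+15]$. So the guard contributes either a single value $1$, or values $\eps$ of total at most $1$. This proves~(e). Items 2, 4 and~5 contribute at most $1$. Item~3 contributes $1+\eps/2$ at the stated positions, and at most $\frac{11}{12}(1+\eps/2)\le1$ elsewhere.

Since $\eps\le1/|\Pi_0|$, a component of item~1 exceeds $1$ only if $\zeta$ coincides with $i+s+\Pi$ on $i+s+\Pi_0$. The upper zone of $\Pi$ contains two clusters that code integers at distance $6$. By the first fact of Section~\ref{s:chain}, the translated zones are then zones of the chain. This is impossible, because every non-halting cell of the chain is followed by a successor.

(d) Suppose that $\zeta$ has a far element in $[p-H-g,\infty)$, and let $x\le p+g$ be the largest one. Take $i=x$ if $(o-x)\bmod h\ge g+16$, and $i=x-g$ otherwise. In both cases $(o-i)\bmod h\in[g+16,h-16]$ and $i+h>x$, so only the guard contributes to $\varphi_\zeta(i)$. It gives $1$ for $x$, and $\eps$ for the element $p+72h$ of $\zeta$. Thus $\varphi_\zeta(i)\ge1+\eps$, a contradiction.

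So there is no such far element. If the zone of base $p-H$ did not hold a successor, we would see a forbidden set. Its shift $s$ would give $\varphi_\zeta(p-H-s)=1+\eps$, again a contradiction.
\end{proof}

\subsection{Reading one polynomial in two bases}\label{s:bases}

By Lemma~\ref{l:filter}(a), there is $B\in\Z[U]$ with
\[
(1-U)B(U)=\lambda\sum_jf(j)U^{\Delta-j}.
\]
Its coefficient of degree $\Delta-j$ is $\lambda S(j)$. It has degree $\Delta-1$ and leading coefficient $-\lambda$, and $B\equiv1\pmod2$. Note that $\lambda$ is even.

Let $K$ be a large even integer. Here and in the next lemmas, constants in $O(\cdot)$ are computable from the data of Lemma~\ref{l:filter} alone, so a sufficient size for $K$ is computable. Lemma~\ref{l:residue} will add a divisibility condition on $K$. Put
\[
K'=-K^6,\qquad \Omega=(1+K)(1+K^3),\qquad Y=\Omega\,(K-K')K'(1+K')B(K'^2)<0.
\]
The integer $Y$ stores the program. Put also
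\[
\vartheta=96\lambda L\Theta,\qquad w_-=\lambda K\Omega(1+\eps/2)-\tfrac32\vartheta K^4\in\Z,
\]
and let $w_+$ be an odd integer between $K^{11/2}$ and $2K^{11/2}$. Let $\chi$ be the indicator of $[4H,6H)$, and
\[
e^\circ(T)=-\lambda\Omega(K-T)\sum_i\chi(i)T^{2(i+\Delta)+2}.
\]
This term will stop a chain from running down towards position $0$ without halting.

We identify finite subsets of $\mathbb N$ with polynomials having coefficients in $\{0,1\}$. To such a polynomial $\zeta$ and to $e\in T\Z[T]$ we associate
\begin{equation}\label{e:D}
D(T)=Y(1-T)\,T\zeta(T^2)+e(T).
\end{equation}
The pair $(\zeta,e)$ is \emph{bounded} if all coefficients of $e+e^\circ$ lie in $[-w_-,w_+]$. It is \emph{balanced}, with \emph{value} $Z$, if
\begin{equation}\label{e:bal}
(1-z^3)D(z)=z(1+z)Z\qquad\text{for both } z=K \text{ and } z=K'.
\end{equation}

Consider a finite chain with code $C$, origin $o\equiv1\pmod3$ and positive bases. Put $y(t)=(o-1)/6+ht\in\frac12\Z$ and $\eta(T)=\sum_{t\in C}T^{2y(t)}$. The pattern of the chain is
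\[
\zeta^*(U)=U(1+U^3+\dots+U^{15})\,\eta(U^3).
\]
For an arbitrary $\zeta$, define
\begin{align*}
G(T)&=(1+T)^2(1+T^3)B(T^2)\eta(-T),\\
e_{\zeta,\eta}(T)&=-(K-T)T^2\bigl[\Omega(1-T^2)B(T^2)\zeta(T^2)+K^2(K-1)G(T)\bigr].
\end{align*}

\begin{lemma}\label{l:bal}
For the pair $(\zeta,e_{\zeta,\eta})$, the number $D(K')$ does not depend on $\zeta$. The pair $(\zeta^*,e_{\zeta^*,\eta})$ is balanced, with value
\[
Z=(Y/\Omega)\,K^2(K-1)(K^{36}-1)\,\eta(K^6).
\]
\end{lemma}
\begin{proof}
At $T=K'$ the two terms containing $\zeta$ cancel, by the definition of $Y$. There remains
\[
D(K')=(Y/\Omega)\,K'(1+K')(1+K'^3)\,K^2(1-K)\,\eta(K^6).
\]
At $T=K$ the polynomial $e_{\zeta,\eta}$ vanishes. For $\zeta=\zeta^*$ we get
\[
D(K)=Y(1-K)K^3\,\frac{1-K^{36}}{1-K^6}\,\eta(K^6).
\]
Both expressions satisfy~\eqref{e:bal} with the stated $Z$.
\end{proof}

Let $E(i)$ be the coefficient of $T^{2(i+\Delta)}$ in $G$. All coefficients of $G$ are $O(1)$. So the coefficients of odd degree of $e_{\zeta,\eta}+e^\circ$ are $O(K^4)$, and its coefficient of degree $2(i+\Delta)+2$ is
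\begin{equation}\label{e:coef}
-\lambda K\Omega\bigl(\varphi_\zeta(i)+\chi(i)\bigr)-K^4E(i)+O(K^3).
\end{equation}
The first term, of order $K^5$, checks the local rules. The second matters only at marks. Explicitly,
\begin{equation}\label{e:E}
E(i)=(-1)^{(o-1)/3}\,\lambda\sum_{t\in C}\ \sum_k c_k\,S\bigl(y(t)+k/2-i\bigr),
\end{equation}
where $(c_0,\dots,c_5)=(1,2,1,1,2,1)$, and $k$ ranges over the three indices that make the argument an integer. These three $c_k$ add up to $4$. As $S$ vanishes outside $(0,\Delta]$, at most $24L$ values of $t$ contribute. By Lemma~\ref{l:filter}(b),
\begin{equation}\label{e:small}
\text{the terms with argument outside $(h,h+g)$ contribute at most $\vartheta$ to $|E(i)|$.}
\end{equation}

\begin{lemma}\label{l:digits}
\begin{enumerate}
\item[(i)] Take a halting chain with indices at least $10$ and origin $1$, whose code contains $6t$ for every mark $t$. Then $(\zeta^*,e_{\zeta^*,\eta})$ is bounded.
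\item[(ii)] Let $(\zeta,e)$ be balanced and bounded. Suppose that, for some $o\ge4H$ with $o\equiv1\pmod3$, the set $\zeta$ agrees on $(o+g,\infty)$ with the pattern of a single idle cell of base $o$. Then $\M$ halts.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) All coefficients are $O(K^5)$, hence below $w_+$. It remains to bound~\eqref{e:coef} from below. If $\chi(i)=1$, then $i+\Delta<10H$, so $\varphi_{\zeta^*}(i)=0$. Unless $i=1+6ht-j_*$ for a mark $t$, Lemma~\ref{l:filter}(c) therefore shows that~\eqref{e:coef} is at least $-\lambda K\Omega-O(K^4)>-w_-$.

If $i$ comes from a mark $t$, the element $6t$ of $C$ gives the arguments $j_*-1,j_*,j_*+1$ in~\eqref{e:E}. These contribute at most $-3\vartheta$. All other arguments are outside $(h,h+g)$, so $E(i)\le-2\vartheta$. Again~\eqref{e:coef} exceeds $-w_-$.

(ii) Consider the finite chains with origin $o$ and lowest base $p\ge4H$ whose pattern agrees with $\zeta$ on $(p+g,\infty)$. There is one by hypothesis. Take one with $p$ least, and let $\zeta^*$ and $\eta$ be its polynomials.

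We first show that $r=e-e_{\zeta,\eta}$ has small degree. Subtract the equations~\eqref{e:bal} for $(\zeta,e)$ and for $(\zeta^*,e_{\zeta^*,\eta})$. The factor $|(1-z^3)/(z(1+z))|$ is larger at $K'$ than at $K$. With Lemma~\ref{l:bal} we obtain
\[
|r(K')|\le\bigl|r(K)+Y(1-K)K\,(\zeta-\zeta^*)(K^2)\bigr|\le|r(K)|+|Y|K^{2(p+g)+3}.
\]
The coefficients of $r$ are integers of size $O(K^{11/2})$. If $r$ has degree $n\ge2$, then $|r(K')|\ge K^{6n}/2$ and $|r(K)|=O(K^{n+11/2})$. Since $|Y|=O(K^{12\Delta+10})$, it follows that $n\le2\Delta+(p+g)/3+3$.

For $i\ge p-2H$ we have $i\ge p/2$, so $2(i+\Delta)+2$ exceeds this bound. Boundedness and~\eqref{e:coef} now give
\begin{equation}\label{e:key}
\lambda K\Omega\bigl(\varphi_\zeta(i)+\chi(i)-1-\eps/2\bigr)+K^4\bigl(E(i)+\tfrac32\vartheta\bigr)\le O(K^3)\qquad(i\ge p-2H).
\end{equation}
In particular $\varphi_\zeta(i)+\chi(i)<1+\eps$ for these $i$.

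Recall that $\varphi_\zeta(i)$ depends only on $\zeta\cap[i,\infty)$. By Lemma~\ref{l:filter}(e), $\varphi_\zeta(p+72h)=1$. Hence $\chi(p+72h)=0$, which forces $p\ge5H$. If the lowest cell were not halting, Lemma~\ref{l:filter}(d) would give a chain with lowest base $p-H\ge4H$. So the chain is halting.

Let $t$ be a mark and $i=o+6ht-j_*$. Then $i>p+g$, so $\varphi_\zeta(i)=1+\eps/2$ by Lemma~\ref{l:filter}(c). Now~\eqref{e:key} gives $E(i)<-\vartheta$. By~\eqref{e:small}, some $t'\in C$ satisfies
\[
h-3<y(t')-i<h+g.
\]
The middle term is $h(t'-6t)$ plus a constant, and the interval is shorter than $h$. Thus $\sigma=t'-6t$ is the same for all marks. Moreover,
\[
o+6ht'=1+6y(t')>6(o+6ht-h)>o+6ht+H,
\]
so $t'>t+L$. By Lemma~\ref{l:chain}(ii), $\M$ halts.
\end{proof}

The automaton will only be able to guess $Z$ within an arithmetic progression, so we need to adjust its residue. Put $R=K^6+K^5-1$.

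\begin{lemma}\label{l:residue}
One can compute an arbitrarily large even $K$ with the following property. For chains with origin $1$, replacing the symbol $1$ by $2$ in cell $i$ adds $K^{2Hi}\psi$ to the value $Z$ of Lemma~\ref{l:bal}, where $\psi$ is a fixed integer coprime to $R$.
\end{lemma}
\begin{proof}
The replacement adds $K^{2Hi}K^{1008h}(K^{864h}-1)$ to $\eta(K^6)$. As a polynomial in $K$, the factor $\psi$ is therefore, up to sign, a product of a power of $K$, of cyclotomic polynomials and of $B(K^{12})$.

The polynomial $R$ is irreducible, since it is so modulo $2$. It has a root in $(0,1)$, so it is not cyclotomic. It does not divide $B(K^{12})$, which is $1$ modulo $2$. Hence the resultant of $R$ and $\psi$ is a nonzero integer. Take $K$ to be a multiple of it. A prime dividing the two integers $R$ and $\psi$ would divide the resultant, hence $K$. But $R\equiv-1\pmod K$.
\end{proof}

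From now on $K$ is fixed.

\subsection{Trajectories}\label{s:traj}

Put $A=Y/4$, a negative even integer. On vectors $v=(P,Q,X,W,V)$ define
\[
\alpha(v)=(Q,\ P,\ X+K^7,\ W-K^6+K,\ V-1),\qquad
\beta(v)=(Q-2A,\ P+2A,\ W,\ V,\ X).
\]
Both maps preserve $P+Q$, and commute with adding a constant to all coordinates. A \emph{trajectory} is a sequence $(v_t)_{t\ge0}$ in $\Q^5$ such that $P_0+Q_0=0$ and $v_t=\alpha^{n_t}(\beta(v_{t-1}))$ with $n_t\in\Z$. Write $P_t=2Ak_t$. For $t\ge1$ we have
\begin{gather}
k_t=(-1)^{n_t+1}(k_{t-1}+1),\qquad V_t=X_{t-1}-n_t,\qquad W_{t-1}=X_t-K^7n_t,\label{e:step}\\
n_t=X_{t-1}-X_{t+2}-(K^6-K)n_{t+1}+K^7n_{t+2}.\label{e:rec}
\end{gather}
Conversely, a value $k_0$, rationals $X_t$ and integers $n_t$ satisfying~\eqref{e:rec} define a trajectory, through~\eqref{e:step} and $V_0=W_1+(K^6-K)n_1$.

Let $\tau_t=1/2$ if $3$ divides $t$, and $\tau_t=0$ otherwise. For $D\in T\Z[T]$, define a trajectory $\mathcal T(D)$ by $k_0=-2$,
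\[
X_0=-3A+w_++\tfrac12,\qquad X_t=(-1)^tA+\tau_t+e^\circ_t+D_t\quad(t\ge1),
\]
and by $n_t=(-1)^t\,2A/((K+1)(K^6-1))$ for large $t$. These $n_t$ are even integers and satisfy~\eqref{e:rec}. The same equation determines the earlier $n_t$ as integers. Let $(v^\circ_t)$ be the trajectory $\mathcal T(0)$, and put $\kappa=V_0^\circ-W_0^\circ$.

The two bases appear because $K^7-(K^6-K)z-z^2=(K-z)(z-K')$. For $z\in\{K,K'\}$, the form $\ell_z(v)=X+zW+z^2V$ is therefore invariant under $\alpha$. Also $\ell_z(v)=(1-z^3)X+z\,\ell_z(\beta(v))$. Along $\mathcal T(D)$ this yields
\begin{equation}\label{e:tel}
\ell_z(v_0-v_0^\circ)=(1-z^3)\sum_{s<t}D_sz^s+z^t\,\ell_z(v_t-v_t^\circ).
\end{equation}
The last term vanishes for large $t$. For $D$ as in~\eqref{e:D}, we conclude that
\begin{equation}\label{e:line}
(\zeta,e)\text{ is balanced with value }Z\iff W_0-W_0^\circ=V_0-V_0^\circ=Z.
\end{equation}

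The coordinates $P$ and $Q$ carry the set $\zeta$. Suppose that $k_0=-2$ and that all $k_t$ lie in $[-2,1]$. Then $k_t\equiv t\pmod2$, and for $t\ge1$ we have $k_t=-2$ exactly when $k_{t-1}=1$. Let $\xi_t=1$ if $k_t=1$, and $\xi_t=0$ otherwise. Checking the four values of $k_t$ gives
\begin{equation}\label{e:ring}
P_t+A=(-1)^tA+Y(\xi_t-\xi_{t-1})\qquad(t\ge1).
\end{equation}

For a finite chain with indices at least $10$ and origin $1$, its \emph{canonical trajectory} is $\mathcal T(D)$, where $D$ comes from $\zeta^*$ and $e=e_{\zeta^*,\eta}$.

\begin{lemma}\label{l:parity}
In a canonical trajectory, all $k_t$ lie in $[-2,1]$ and $\sum_t\xi_tT^t=T\zeta^*(T^2)$. Consequently $X_t-P_t-A=\tau_t+e_t^\circ+e_t$ for $t\ge1$.
\end{lemma}
\begin{proof}
Let $x(T)=T\zeta^*(T^2)$. Its nonzero coefficients have odd degrees, at least $6$ apart. Modulo $2$ we have $B\equiv1$, $e^\circ\equiv0$ and $D\equiv T^2(1+T^2)x$. As $K$ and $A$ are even and $w_+$ is odd, \eqref{e:rec} shows that $n_1$ is odd and that
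\[
n_t\equiv x_t+x_{t-2}+x_{t-3}+x_{t-5}\pmod 2\qquad(t\ge2).
\]
We claim that $k_t=2x_t-1$ for odd $t$, and $k_t=-2x_{t-1}$ for even $t\ge2$. By~\eqref{e:step}, $k_1=-1$.

Let $t$ be even. If $x_{t-1}=0$, then $k_t=0$. Otherwise $n_t$ is even, so $k_t=-2$. Let $t\ge3$ be odd. If $x_{t-2}=1$, then $x_t=0$ and $n_t$ is odd, so $k_t=-1$. Otherwise $k_{t-1}=0$ and $n_t\equiv x_t$, so $k_t=2x_t-1$. This proves the claim. The last assertion follows from~\eqref{e:ring}.
\end{proof}

The automaton needs a target vector that does not depend on the computation. We get one by cutting the trajectory inside a stretch of idle cells. Given $J\ge4$, say that a chain as above has \emph{height} $M\ge J+20$ if its top index is $M+J$ and the cells $M-5,\dots,M+J$ are idle. Put $N=2HM$.

\begin{lemma}\label{l:tail}
One can compute $J$ such that the canonical trajectories of all chains of any height $M\ge J+20$ have the following properties.
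\begin{enumerate}
\item[(i)] The \emph{tail} $(v_{N-1},v_N,\dots)$ depends neither on $M$ nor on the chain. Its vectors satisfy $-w_-\le X-P-A\le w_++\frac12$. Its first vector has the form $\bar v=(-2A,2A,\bar X,\bar W,\bar V)$.
\item[(ii)] We have $n_t\ge0$ for $1\le t<N$. For $0\le t<N$,
\[
V_t-W_t\ge\kappa,\qquad W_t-X_t\le\bar W-\bar X,\qquad V_t-X_t\le\bar V-\bar X.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The polynomials $e^\circ$ and $T^3G$ have degree less than $N-2$. For $t\ge N-2$, the numbers $X_t$, $e_t$ and $k_t$ thus involve only $\zeta^*\cap[H(M-4),\infty)$. There the pattern is that of an infinite chain of idle cells with top index $M+J$. So these numbers depend only on $t-N$, and they determine the tail. The bounds follow from Lemma~\ref{l:parity}, \eqref{e:coef} and Lemma~\ref{l:filter}(c). Finally $\xi_{N-1}=0$, so $k_{N-1}=-1$.

(ii) Write $\approx$ for equality up to an error with a computable bound independent of $t$, $J$, $M$ and the chain. We have $X_t\approx0$, $D_t\approx0$ and $v_t^\circ\approx0$. By Lemma~\ref{l:bal}, \eqref{e:tel} and~\eqref{e:line},
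\[
W_t+zV_t\approx z^{-t}(1+z)Z\qquad\text{for }z\in\{K,K'\}.
\]
Together with~\eqref{e:step}, this gives
\[
V_t\approx Zu_t,\quad n_t\approx-Zu_t,\quad W_t\approx K^7Zu_{t+1},
\qquad\text{where }u_t=\frac{K^{-t}(1+K)-K'^{-t}(1+K')}{K-K'}.
\]
Here $u_0=1$, $u_1=K^{-7}$, and $u_t=K^{-t-5}(1+O(1/K))$ uniformly for $t\ge2$. Hence $K^7u_{t+1}\ge2u_t$ for $t\ge1$, and $u_t\ge2u_{t'}$ whenever $t<t'$ and $t'\ge3$.

Moreover $-Z\ge\eta(K^6)\ge K^{N+2HJ}$, so $-Zu_t\ge K^{2HJ-6}$ for all $t\le N$. For large $J$ this dominates all the errors, and the inequalities follow. The only exceptions are the first inequality at $t=0$, which is an equality by~\eqref{e:line}, and the other two at $t=N-1$, which are equalities by definition.
\end{proof}

Fix this $J$. The vector $\bar v$ can be computed from a chain of idle cells, whether or not $\M$ halts.

\subsection{The automaton}\label{s:aut}

Let $\Poly\subseteq\Q^5$ be defined by
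\begin{gather*}
-w_-\le X-P-A\le w_++\tfrac12,\qquad 4A\le P-Q\le-8A,\\
V-W\ge\kappa,\qquad W-X\le\bar W-\bar X,\qquad V-X\le\bar V-\bar X.
\end{gather*}
It contains $\bar v$. On a trajectory, the second condition says that $k_t\in[-2,1]$. Let $\pi$ be the operator of Lemma~\ref{l:closure}, and put
\[
\Lambda=K^6-K-1,\qquad \omega=\frac{\Lambda}{2K^7},\qquad \theta=-\frac{K^7-K^6+K-1}{2\omega+3}.
\]
The two letters act on row vectors by the max-plus linear maps
\[
a:\ v\mapsto\alpha(v)+(\theta,\dots,\theta),\qquad b:\ v\mapsto\beta(\pi(v)).
\]
Define the potential $\Phi(v)=\omega(P+Q)+X+W+V$. It is preserved by $a$ and by $\beta$. On finite vectors, $b$ therefore preserves $\Phi$ if $v\in\Poly$, and increases it strictly otherwise.

The initial vector is $(-\infty,-\infty,I_X,I_W,-\infty)$, with $I_X$ and $I_W$ chosen below. After $a^n$, its finite coordinates are $X=I_X+n(K^7+\theta)$ and $W=I_W+n(K-K^6+\theta)$. Applying $\pi$ then gives a vector that is at least
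\[
s(n)=\bigl(X-A-w_+-\tfrac12,\ \ X+7A-w_+-\tfrac12,\ \ X,\ \ W,\ \ W+\kappa\bigr),
\]
with equality if $s(n)\in\Poly$. We have $\Phi(s(n+1))-\Phi(s(n))=2\omega K^7-\Lambda=0$. So the first block of $a$'s guesses a number without changing the potential.

Let $v^*=\beta(\bar v)=(0,0,\bar W,\bar V,\bar X)$. Choose rationals $I_X,I_W$ such that
\[
\Phi(s(0))=\Phi(v^*),\qquad \bar W<I_X<\bar W+\Lambda,\qquad I_X-I_W\in X_0^\circ-W_0^\circ+K\Z.
\]
This is possible: under the first condition $I_X-I_W$ is an affine function of $I_X$ with slope $\omega+3/2$, and $\Lambda>K$. Call a word \emph{negative} if it leads from the initial vector to a vector with
\begin{equation}\label{e:neg}
P\le0,\qquad Q\le0,\qquad X<I_X,\qquad V\le\bar X.
\end{equation}

\begin{lemma}\label{l:main}
There is a negative word if and only if $\M$ halts.
\end{lemma}
\begin{proof}
Suppose that $\M$ halts. Take the chain of Lemma~\ref{l:chain}(i) and add idle cells on top, to obtain a chain of very large height $M$. Let $Z$ be its value. We want
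\[
n_0=\frac{X_0^\circ-W_0^\circ-Z-(I_X-I_W)}{KR}
\]
to be a nonnegative integer. The numerator is a multiple of $K$, and is positive for large $M$. Among the added cells of index $i<M-5$, at least $R$ satisfy $K^{2Hi}\equiv1\pmod R$. By Lemma~\ref{l:residue}, giving the symbol $2$ to a suitable number of them makes the numerator a multiple of $R$ too. The result is still a chain of height $M$ that satisfies the hypotheses of Lemma~\ref{l:digits}(i).

By Lemmas~\ref{l:digits}(i), \ref{l:parity} and~\ref{l:tail}, its canonical trajectory has $v_0,\dots,v_{N-1}\in\Poly$ and $n_1,\dots,n_{N-1}\ge0$. Each $a$ increases $X-W$ by $KR$. By~\eqref{e:line}, $s(n_0)$ therefore equals $v_0$ up to a constant added to all coordinates. The word $a^{n_0}b\,a^{n_1}b\cdots a^{n_{N-1}}b$ thus leads to $v^*$ up to such a constant. The potential stays equal to $\Phi(v^*)$, so the constant is $0$ and the word is negative.

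Conversely, take a negative word. It contains a $b$, since $K^7+\theta>0$. Write it as $a^{n_0}b\cdots a^{n_{N-1}}b\,a^n$, where now $N\ge1$ is arbitrary, and let $v$ be the final vector. Then $\Phi(v)\ge\Phi(s(n_0))=\Phi(v^*)$.

Just after the last $b$ the vector lies in $\beta(\Poly)$, so it satisfies $W-V\le\bar V-\bar X$ and $X-V\le\bar W-\bar X$. Each further $a$ decreases $W-V$ by $\Lambda$. By~\eqref{e:neg}, the vector $v$ has $W\le\bar V-n\Lambda$, and so
\[
\Phi(v)<\Phi(v^*)+(1-n)\Lambda.
\]
Hence $n=0$. Then also $X\le\bar W$, so $v\le v^*$, and comparing potentials gives $v=v^*$.

The potential has thus never increased. So $\pi$ produced exactly $s(n_0)$ at the first $b$, and acted trivially at every later $b$. From each of the $N$ vectors produced by $\pi$, subtract $(P+Q)/2$ in all coordinates. We get the beginning $v_0,\dots,v_{N-1}$ of a trajectory inside $\Poly$, with
\[
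k_0=-2,\qquad X_0=X_0^\circ,\qquad V_0-W_0=\kappa,\qquad v_{N-1}=\bar v.
\]
Continue it with the tail of Lemma~\ref{l:tail}.

Since $k_{N-1}=-1$, the integer $N$ is even. By~\eqref{e:rec}, $X_t\bmod1$ has period $3$. On the tail it equals $1/2$ when $t\equiv N\pmod3$, and $0$ otherwise. As $X_0\equiv1/2\pmod1$, we find that $6$ divides $N$, and that $X_t-\tau_t\in\Z$ for all $t$.

All $k_t$ lie in $[-2,1]$. Define $\zeta$ by $T\zeta(T^2)=\sum_t\xi_tT^t$, and define $e\in T\Z[T]$ by
\[
e_t=X_t-P_t-A-\tau_t-e_t^\circ\qquad(t\ge1).
\]
Both are polynomials, by the form of the tail. The pair $(\zeta,e)$ is bounded, by the first condition of $\Poly$ and Lemma~\ref{l:tail}(i). By~\eqref{e:ring}, our trajectory is $\mathcal T(D)$ for the polynomial~\eqref{e:D}. As $V_0-W_0=\kappa$, the pair is balanced by~\eqref{e:line}. Finally, the tail places the top idle cell of $\zeta$ at base $o=N/2+1+HJ$, and $o\ge4H$ and $o\equiv1\pmod3$. By Lemma~\ref{l:digits}(ii), $\M$ halts.
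\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
All the data above are rational and computable from $\M$. Multiply the two matrices, the initial vector and the thresholds in~\eqref{e:neg} by a common denominator. This makes them integral and does not change the negative words.

Now shift the coordinates by subtracting the vector $(1,1,I_X,I_W,\bar X+1)$. This conjugates both matrices by a diagonal matrix. The initial vector becomes $I=(-\infty,-\infty,0,0,-\infty)$, and~\eqref{e:neg} says that the coordinates $P,Q,X,V$ are negative. Make these four states final. We obtain an automaton $\A$ with two letters and five states such that $\fonc\A(w)<0$ exactly for the negative words. By Lemma~\ref{l:main}, $\fonc\A\ge0$ if and only if $\M$ does not halt.

The state $X$ is initial and final, so $IF=0$. In the shifted coordinates, the letters still do not decrease $\Phi$. Hence $(0,\dots,0)\mu(w)$ has a nonnegative coordinate, that is, $\|\mu(w)\|\ge0$.
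\end{proof}

\section{Conclusion and open questions}

Positivity of max-plus automata is undecidable for $k$ letters and $d$ states whenever $k\ge2$ and $d\ge5$. It is decidable when $k=1$, and when $d\le2$ by~\cite{Oka}. We have not determined the exact threshold over two letters: problems $\Pos23$ and $\Pos24$ are left open. Our construction uses three states to obtain the two bases, and two more to choose among the large digits. We do not see how to save a state in either role.

For the joint spectral radius, passing from three matrices to two doubles the dimension. It would be interesting to know whether the restart can be encoded more cheaply, and in particular whether $\JSR25$ is undecidable.

\begin{thebibliography}{10}

\bibitem{ABK}
S.~Almagor, U.~Boker and O.~Kupferman.
\newblock What's decidable about weighted automata?
\newblock In \emph{ATVA 2011}, pages 482--491. Springer, 2011.

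\bibitem{Colcombet}
T.~Colcombet.
\newblock On distance automata and regular cost function.
\newblock Talk at the Dagstuhl seminar \emph{Advances and Applications of Automata on Words and Trees}, 2010.

\bibitem{DGM}
L.~Daviaud, P.~Guillon and G.~Merlet.
\newblock Comparison of max-plus automata and joint spectral radius of tropical matrices.
\newblock In \emph{MFCS 2017}, LIPIcs 83, pages 19:1--19:14, 2017. Statements are numbered as in arXiv:1612.02647.

\bibitem{ER}
C.~C. Elgot and M.~O. Rabin.
\newblock Decidability and undecidability of extensions of second (first) order theory of (generalized) successor.
\newblock \emph{J. Symbolic Logic}, 31(2):169--181, 1966.

\bibitem{GK}
S.~Gaubert and R.~Katz.
\newblock Reachability problems for products of matrices in semirings.
\newblock \emph{Internat. J. Algebra Comput.}, 16(3):603--627, 2006.

\bibitem{Jones}
J.~P. Jones.
\newblock Universal Diophantine equation.
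\newblock \emph{J. Symbolic Logic}, 47(3):549--571, 1982.

\bibitem{Krob}
D.~Krob.
\newblock The equality problem for rational series with multiplicities in the tropical semiring is undecidable.
\newblock In \emph{ICALP 1992}, LNCS 623, pages 101--112. Springer, 1992.

\bibitem{Neary}
T.~Neary.
\newblock Undecidability in binary tag systems and the Post correspondence problem for five pairs of words.
\newblock In \emph{STACS 2015}, LIPIcs 30, pages 649--661, 2015.

\bibitem{NW}
T.~Neary and D.~Woods.
\newblock Four small universal Turing machines.
\newblock \emph{Fundamenta Informaticae}, 91(1):123--144, 2009.

\bibitem{Oka}
K.~Oka.
\newblock Two-state max-plus comparison is decidable.
\newblock arXiv:2609.00678, 2026.

\end{thebibliography}

\end{document}
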